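\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\GB}{\mathbb B}
\newcommand{\GS}{\mathbb S}
\newcommand{\CO}{\mathcal O}
\newcommand{\sminus}{\smallsetminus}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tors}{Tors}

\title{A short proof of Degtyarev's theorem on sextics of torus type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14H30; Secondary 14E20, 14H50}

\begin{document}

\begin{abstract}
Degtyarev proved that an irreducible plane sextic is of torus type if and
only if its Alexander polynomial is nontrivial or, equivalently, the
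fundamental group of its complement maps onto the symmetric group of degree
three. We give a short proof, valid for arbitrary singularities. It uses no
lattice theory and no classification of singular points, surfaces, or vector
bundles.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and principal results}
A reduced sextic $C\subset\PP^2$ is of \emph{torus type} if it has an
equation $p^3+q^2=0$, where $p$ is a quadratic form and $q$ is a cubic form.
Zariski~\cite{Zariski} showed that, for general $p$ and~$q$, the group
$\pi_1(\PP^2\sminus C)$ is $(\ZZ/2\ZZ)*(\ZZ/3\ZZ)$. It follows that the
Alexander polynomial $\Delta_C(t)$ is nontrivial. Oka conjectured
(see~\cite{EO}) that, conversely, an irreducible sextic with
$\Delta_C(t)\ne1$ always has such an equation. Degtyarev proved this
in~\cite{D1} for sextics with simple singularities and for those with a point
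of multiplicity at least four. He settled the remaining case in~\cite{D2}.

\begin{theorem}[Degtyarev; see Theorem~\ref{equiv} for the full
statement]\label{main}
Let $C$ be an irreducible plane sextic, with arbitrary singularities. Then
$\Delta_C(t)\ne1$ if and only if $C$ is of torus type.
\end{theorem}

The purpose of this note is to give a simpler proof. The difficult step is to
obtain $p$ and~$q$ from an epimorphism $\pi_1(\PP^2\sminus C)\to\GS_3$. The
epimorphism defines a triple covering of the plane. On a smooth model~$S$ of
this covering, the preimage of a general line is an elliptic curve~$E$. If
$H^1(\CO_S)=0$, one exact sequence gives a cubic polynomial whose
discriminant is an equation of~$C$. If $H^1(\CO_S)\ne0$, we observe that the
Albanese map is a \emph{retraction} of $S$ onto~$E$. This forces $C$ to be
the pull-back, under a \emph{linear} map, of the curve dual to a smooth
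cubic. For the dual curve, we write down the required polynomial explicitly.

The counterexamples to the other parts of Oka's conjecture and the
enumeration of special sextics, also found in~\cite{D1}, are separate results
and are not treated here.

\subsection{Other proofs}
For simple singularities, the proof in~\cite{D1} works in the homology
lattice of the $K3$-surface that doubly covers the plane. It uses
discriminant forms, a case analysis of isotropic subgroups, and two results
of~\cite{D0}: a formula for $\Delta_C(t)$ and a criterion for torus type in
terms of conics. Non-simple singularities require two further methods, see
\cite[\S5]{D1} and~\cite{D2}.

Closer to our argument are three papers that classify triple planes ramified
at a sextic. Ishida and Tokunaga~\cite{IT} assume the singularities simple
and compute the invariants of Tan's canonical resolution.
Shirane~\cite{Shirane} allows any singularities. Using Miranda's structure
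theory of triple coverings, he shows that the Tschirnhausen bundle is
uniform, applies Van de Ven's classification of uniform bundles, and then
identifies the coverings belonging to each of the two resulting bundles; for
the passage to the equation $p^3+q^2=0$ he refers to~\cite{IT}. Ciliberto and
Miranda \cite[Proposition~19]{CM} separate the cases by irregularity, as we
do. In the irregular case they use Pompilj's theorem, which classifies triple
planes with an irrational pencil up to Cremona equivalence.

Several of our ingredients are borrowed. The regular case is classical,
cf.~\cite{CM}. The map to the symmetric cube of a curve appears in the proof
of Pompilj's theorem given in~\cite{CM}. That the dual of a smooth cubic is
of torus type is well known, see \cite{D1} and~\cite{IT}.
Proposition~\ref{Delta.S3} is proved much as in~\cite{D1}, and
Proposition~\ref{torus.B3} is the usual argument with the pencil spanned by
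$p^3$ and~$q^2$, cf.~\cite{CL}. The simplification lies in the retraction
argument of Section~\ref{s.proofs} and the calculation in Lemma~\ref{dual}.
Together they replace the classification theorems above: the irregular
covering never has to be identified.

\subsection{Contents of the paper}
In \S\ref{S.prelim} we fix the notation and quote the four general theorems
that we use. In \S\ref{S.sextics} we construct the triple plane, treat the
dual of a cubic, and prove the easy implications. The full theorem is stated
and proved in \S\ref{S.main}.

\section{Preliminaries}\label{S.prelim}

\subsection{Basic notation}\label{s.notation}
All varieties are complex. We write $\GS_3$ for the symmetric group, $\GB_3$
for the braid group on three strands, and $\Delta^2\in\GB_3$ for the full
twist. The group $\GB_3/\Delta^2$ is isomorphic to $(\ZZ/2\ZZ)*(\ZZ/3\ZZ)$,
and its commutator subgroup is free of rank two.

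Given a reduced sextic~$C$, we put
\[
G=\pi_1(\PP^2\sminus C),\qquad U=\PP^2\sminus\Sing C.
\]
If $C$ is irreducible, all its meridians are conjugate in~$G$ and
$G/G'=\ZZ/6\ZZ$, where $G'$ is the commutator subgroup. In this case $G'/G''$
is a finitely generated abelian group, on which a meridian acts by
conjugation. The \emph{Alexander polynomial} $\Delta_C(t)$ is the
characteristic polynomial of this action on $(G'/G'')\otimes\CC$. Thus,
$\Delta_C(t)\ne1$ if and only if $G'/G''$ is infinite.

\subsection{Classical theorems}
Recall that, for a nonempty Zariski open subset $X^\circ$ of a smooth
connected variety~$X$, the homomorphism $\pi_1(X^\circ)\to\pi_1(X)$ is onto.
Apart from resolution of singularities of surfaces and the basic theory of
curves, we need the following facts.

\begin{theorem}[Zariski, see {\cite[Chapter~4]{Dimca}}]\label{line}
For a reduced plane curve~$C$ and a general line~$L$, the homomorphism
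$\pi_1(L\sminus C)\to\pi_1(\PP^2\sminus C)$ is onto. In particular, the
latter group is generated by meridians. \qed
\end{theorem}

\begin{theorem}[Grauert--Remmert, see {\cite[Expos\'e~XII]{SGA}}]\label{GR}
Every finite connected topological covering of $\PP^2\sminus C$ is the
restriction of a finite morphism from a normal irreducible projective surface
to~$\PP^2$. \qed
\end{theorem}

\begin{theorem}[the Albanese map, see {\cite[Chapter~V]{Beauville}}]
\label{Alb}
For a smooth connected projective surface~$S$, there is an abelian
variety~$A$ of dimension $h^1(\CO_S)$ and a morphism $\alpha\colon S\to A$
that induces an isomorphism $H_1(S;\ZZ)/\Tors\to H_1(A;\ZZ)$. \qed
\end{theorem}

\begin{theorem}[see {\cite[Lemma~1.5]{Nori}}]\label{fibration}
A morphism of smooth connected varieties is a topologically locally trivial
fibration over some nonempty Zariski open subset of the target. \qed
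\end{theorem}

\section{Plane sextics}\label{S.sextics}

\subsection{Ramified coverings}\label{s.coverings}
Let $C$ be a reduced sextic, and let $G\to\GS_3$ be an epimorphism that takes
every meridian to a transposition. It defines a connected three-sheeted
covering of $\PP^2\sminus C$, which we extend to a normal surface by
Theorem~\ref{GR}. Near a smooth point of~$C$, choose local coordinates
$(x,y)$ with $C=\{y=0\}$. Over this neighborhood, the normal extension is the
disjoint union of one unramified sheet and the double covering $z^2=y$.
Hence, it is smooth over~$U$. Resolving its singular points, we obtain a
smooth connected projective surface~$S$ and a morphism
\[
\rho\colon S\to\PP^2
\]
which is finite and flat of degree three over~$U$. For $P\in U$, we denote by
$\rho^*P$ the fiber over~$P$, regarded as a cycle of degree three. It has a
multiple point if and only if $P\in C$.

Fix a line $L\subset U$ that is transversal to~$C$ and satisfies
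Theorem~\ref{line}, and let $E=\rho^{-1}(L)$.

\begin{lemma}\label{elliptic}
The curve~$E$ is smooth, connected, and of genus one, and the homomorphism
$H_1(E;\ZZ)\to H_1(S;\ZZ)$ is onto.
\end{lemma}

\begin{proof}
Let $E^\circ$ and $S^\circ$ be the preimages of $L\sminus C$ and
$\PP^2\sminus C$. Since $\pi_1(L\sminus C)\to G$ is onto, $E^\circ$ is
connected. By the local description above, $E$ is smooth and $E\to L$ has six
simple ramification points. Hence, $E$ has genus one by the Riemann--Hurwitz
formula.

The group $\pi_1(S^\circ)\subset G$ is the stabilizer of a sheet, and
$\pi_1(E^\circ)$ is its full preimage in $\pi_1(L\sminus C)$. Thus, both
arrows in $\pi_1(E^\circ)\to\pi_1(S^\circ)\to\pi_1(S)$ are onto. Their
composition factors through $\pi_1(E)$.
\end{proof}

\begin{proposition}\label{Delta.S3}
Let $C$ be an irreducible sextic with $\Delta_C(t)\ne1$. Then $G$ maps
onto~$\GS_3$.
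\end{proposition}

\begin{proof}
Let $M=G'/G''$, and let $t$ be the automorphism of~$M$ given by conjugation
by a meridian~$g$. The quotient of $G/G''$ by $(t-1)M$ is a central extension
of a cyclic group, so it is abelian. Hence, $(t-1)M=M$. It follows that $t-1$
is invertible on the finite group $M/3M$, which is nonzero because $M$ is
infinite. On this group,
\[
(t-1)^3(t+1)^3=t^6-1=0.
\]
Thus, $t+1$ is nilpotent on $M/3M$, and $M$ has a quotient $\ZZ/3\ZZ$ on
which $t=-1$.

The corresponding quotient of $G/G''$ is generated by this normal subgroup
$\ZZ/3\ZZ$ and the element~$g$, which inverts it. The subgroup generated
by~$g^2$ is central and therefore meets $\ZZ/3\ZZ$ trivially. Dividing by it,
we obtain~$\GS_3$.
\end{proof}

\subsection{Sextics of torus type}
Both cases of the main proof rest on the following observation.

\begin{lemma}\label{discr}
Let $C$ be a reduced sextic, and let $T(s)=a_0s^3+a_1s^2+a_2s+a_3$, where
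$a_i$ is a form of degree~$i$ on~$\PP^2$ and $a_0\ne0$. Assume that $T$ has a
multiple root at all but finitely many points of~$C$, and that it has three
distinct roots at some point of~$\PP^2$. Then $C$ is of torus type.
\end{lemma}

\begin{proof}
Dividing by~$a_0$ and shifting $s$ by a linear form, we may assume that
$T=s^3+3ps+2q$. The discriminant $-108(p^3+q^2)$ is a nonzero form of degree
six that vanishes on~$C$. Hence, it is an equation of~$C$.
\end{proof}

\begin{lemma}\label{dual}
The curve $E^\vee$ dual to a smooth plane cubic~$E$ is a sextic of torus
type.
\end{lemma}

\begin{proof}
By the Pl\"ucker formula, $\deg E^\vee=6$. Take two flexes of~$E$. The line
joining them and the two flex tangents form a triangle; let its sides be
$x=0$, $y=0$, $z=0$, respectively. The equation~$F$ of~$E$ restricts to a
nonzero multiple of~$x^3$ on each tangent, so $F=yz(ax+by+cz)-x^3$ up to a
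factor. Since $E$ is smooth at the two flexes, $bc\ne0$. After rescaling,
\[
F=yzr-x^3,\qquad r=ax+y+z,
\]
and the gradient of~$F$ is
\begin{equation}\label{gradient}
(u,v,w)=(ayz-3x^2,\ yz+zr,\ yz+yr).
\end{equation}
One has $a^3\ne27$, as otherwise the gradient would vanish at $(-3/a,1,1)$.

Now regard $u$, $v$, $w$ as coordinates in the dual plane and consider
\[
T(s)=(u-as)^3+27s(v-s)(w-s).
\]
Its leading coefficient is $27-a^3\ne0$. At $(u,v,w)=(1,0,0)$ it has the
three distinct roots $1/(a-3\omega)$, $\omega^3=1$. If $(u,v,w)$ is given
by~\eqref{gradient} and $s=yz$, then $u-as=-3x^2$, $v-s=zr$, and $w-s=yr$.
Therefore,
\begin{align*}
T(s)&=-27x^6+27(yzr)^2=27(yzr+x^3)F,\\
T'(s)&=-27ax^4+27yzr(r-y-z)=27axF.
\end{align*}
Thus, $T$ has a multiple root at each point of~$E^\vee$, and
Lemma~\ref{discr} applies.
\end{proof}

\begin{remark}
The polynomial~$T$ comes from the classical self-duality of the cubic surface
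$yzr=x^3$. The curve~$E$ is a plane section of this surface, so $E^\vee$ is
an apparent contour of the dual surface, which is the cubic $T=0$.
\end{remark}

\begin{proposition}\label{torus.B3}
Let $C$ be an irreducible sextic of torus type. Then $G$ maps onto
$\GB_3/\Delta^2$.
\end{proposition}

\begin{proof}
Let $p^3+q^2=0$ be an equation of~$C$. Since it is irreducible, $p$ and~$q$
are coprime. Since irreducibility of a form is an open condition, a general
member of the pencil spanned by $p^3$ and~$q^2$ is irreducible as well.
Consider the map
\[
(p,q)\colon X=\CC^3\sminus\{p^3+q^2=0\}\longrightarrow
Y=\{(a,b)\in\CC^2\mid a^3+b^2\ne0\}.
\]
If $ab\ne0$, the fiber over $(a,b)$ projects isomorphically onto the plane
curve $b^2p^3=a^3q^2$ with the finite set $p=q=0$ removed. The inverse map
is $[\xi]\mapsto\frac{bp(\xi)}{aq(\xi)}\,\xi$. Hence, a general fiber is
nonempty and connected. By Theorem~\ref{fibration}, every loop in a suitable
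nonempty Zariski open subset of~$Y$ lifts to a loop in~$X$. Thus,
$\pi_1(X)\to\pi_1(Y)$ is onto.

The space~$Y$ parametrizes the polynomials $s^3+3as+2b$ with distinct roots,
so $\pi_1(Y)=\GB_3$. The group~$G$ is the quotient of $\pi_1(X)$ by the class
of the loop $e^{i\theta}\xi$, $0\le\theta\le2\pi$. The image
$(e^{2i\theta}a,e^{3i\theta}b)$ of this loop rotates the three roots through
a full turn, i.e., it represents~$\Delta^2$.
\end{proof}

\section{Curves admitting triple coverings}\label{S.main}

\subsection{The statements}
The first statement is \cite[Theorem~4.1.1]{D1}, in the form without
restrictions on the singularities obtained in~\cite{D2}.

\begin{theorem}\label{equiv}
Let $C$ be an irreducible plane sextic. Each of the following conditions
implies the other three\/\textup:
\begin{enumerate}
\item\label{c.torus} $C$ is of torus type\/\textup;
\item\label{c.Delta} $\Delta_C(t)\ne1$\textup;
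\item\label{c.B3} there is an epimorphism
$\pi_1(\PP^2\sminus C)\to\GB_3/\Delta^2$\textup;
\item\label{c.S3} there is an epimorphism $\pi_1(\PP^2\sminus C)\to\GS_3$.
\end{enumerate}
\end{theorem}

Our proof of the principal implication does not use irreducibility. It gives
the following statement, which is due to Ishida and Tokunaga~\cite{IT} for
simple singularities and to Shirane~\cite{Shirane} in general.

\begin{theorem}\label{triple}
Let $C$ be a reduced plane sextic. If there is an epimorphism
$\pi_1(\PP^2\sminus C)\to\GS_3$ that takes every meridian to a transposition,
then $C$ is of torus type.
\end{theorem}

\subsection{The proofs}\label{s.proofs}
We keep the notation $G$, $U$, $\rho\colon S\to\PP^2$, $L$, and~$E$ of
Sections~\ref{s.notation} and~\ref{s.coverings}.

\begin{proof}[Proof of Theorem~\ref{triple}]
\emph{Case}~1: $H^1(\CO_S)=0$. The line bundle $\CO_S(E)=\rho^*\CO(1)$ has
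degree three on the elliptic curve~$E$, so $h^0(\CO_E(E))=3$. The exact
sequence
\[
0\longrightarrow\CO_S\longrightarrow\CO_S(E)\longrightarrow\CO_E(E)
\longrightarrow0
\]
gives $h^0(\rho^*\CO(1))=4$. Hence, $\rho^*\CO(1)$ has a section~$\sigma$
that is not the pull-back of a linear form. Consider its characteristic
polynomial over~$U$, whose value at a point~$P$ is
\[
T(s)=\prod_{Q\in\rho^*P}\bigl(s-\sigma(Q)\bigr)=s^3+a_1s^2+a_2s+a_3,
\]
the points~$Q$ being counted with multiplicities. Each $a_i$ is a section of
$\CO(i)$ over~$U$. Since $\PP^2\sminus U$ is finite, $a_i$ is a form of
degree~$i$. Clearly, $T$ has a multiple root at each point of $C\cap U$.

Let $\ell$ be a nonzero linear form. The function $\sigma/\ell\in\CC(S)$ does
not belong to $\CC(\PP^2)$, as otherwise $T=(s-\sigma)^3$ and $\sigma=-a_1/3$
would be a linear form. Since the extension $\CC(S)\supset\CC(\PP^2)$ has
prime degree, it is generated by $\sigma/\ell$. Hence, $T$ has three distinct
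roots at a general point, and $C$ is of torus type by Lemma~\ref{discr}.

\smallskip
\emph{Case}~2: $H^1(\CO_S)\ne0$. Let $\alpha\colon S\to A$ be the Albanese
map. By Lemma~\ref{elliptic} and Theorem~\ref{Alb}, the homomorphism
\[
\ZZ^2\cong H_1(E;\ZZ)\longrightarrow H_1(A;\ZZ)\cong\ZZ^{2\dim A}
\]
is onto. As $\dim A>0$, it is bijective. Thus, $A$ is an elliptic curve and
$\alpha|_E\colon E\to A$ has degree one. Using this isomorphism to identify
$A$ with~$E$, we obtain a retraction
\[
\alpha\colon S\to E,\qquad\alpha|_E=\mathrm{id}.
\]

Since $\rho$ is finite and flat over~$U$, there is a morphism
\[
\varphi\colon U\to\Sym^3E,\qquad P\mapsto\alpha_*(\rho^*P).
\]
The class of the divisor $\varphi(P)$ in $\Pic^3E$ is constant along each
line contained in~$U$, because every morphism from $\PP^1$ to an elliptic
curve is constant. These lines cover~$U$, and each of them meets~$L$. Hence,
$\varphi$ takes values in a single complete linear system $|D|\cong\PP^2$ of
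degree three. Embed $E$ as a plane cubic by means of~$|D|$. Then $|D|$ is the
dual plane, and the divisors with a multiple point form the dual
curve~$E^\vee$.

The morphism $\varphi\colon U\to|D|$ is given by three forms $u$, $v$, $w$ of
the same degree, with no common zeros in~$U$. For $P\in L$ we have
$\varphi(P)=\rho^*P$, since $\alpha$ is a retraction. Thus, $\varphi$ maps
$L$ isomorphically onto a line in~$|D|$, namely the pencil of fibers of
$E\to L$. It follows that $u$, $v$, $w$ are linear.

By Lemma~\ref{dual}, the curve $E^\vee$ has an equation $p^3+q^2=0$. Consider
the sextic form
\[
p(u,v,w)^3+q(u,v,w)^2.
\]
It vanishes on $C\cap U$, where $\rho^*P$, and hence $\varphi(P)$, has a
multiple point. It does not vanish on $L\sminus C$, where
$\varphi(P)=\rho^*P$ consists of three distinct points. Therefore, it is an
equation of~$C$, and $C$ is of torus type.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{equiv}]
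We show that
$\eqref{c.torus}\Rightarrow\eqref{c.B3}\Rightarrow\eqref{c.Delta}
\Rightarrow\eqref{c.S3}\Rightarrow\eqref{c.torus}$.
The first implication is Proposition~\ref{torus.B3}. If $G$ maps onto
$\GB_3/\Delta^2$, then $G'$ maps onto a free group of rank two, so $G'/G''$
is infinite; this is the second implication. The third is
Proposition~\ref{Delta.S3}.

Finally, let $G\to\GS_3$ be an epimorphism. The meridians generate~$G$, so
one of them has odd image. They are all conjugate, so each of them is taken
to a transposition, and Theorem~\ref{triple} applies.
\end{proof}

\begin{remark}
Case~2 does occur. For a smooth cubic~$E$, the pairs consisting of a point
of~$E$ and a line through it form an irregular surface, which is a triple
covering of the dual plane ramified at~$E^\vee$. This is the exceptional
triple plane of \cite[Theorem~4.1.3]{D1}. The cubic surface $T=0$ of
Lemma~\ref{dual} is a different triple plane ramified at the same curve.
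\end{remark}

\end{document}
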